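\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\title[Mobile coisotropic divisors]{Mobile algebraically coisotropic divisors on holomorphic symplectic varieties of Kummer type}
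\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voisin asked whether every projective irreducible holomorphic symplectic variety is swept out by algebraically coisotropic divisors. We give a positive answer for deformations of generalized Kummer varieties of any dimension. The only possible exceptions have Picard rank one and dimension at least $8$, and in each dimension they lie in finitely many explicit components of the moduli space. The divisors are obtained by moving a uniruled divisor with a continuous family of symplectic self-correspondences. We construct these families, with bounded degree, along a Zariski dense set of Noether--Lefschetz divisors.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Introduction]{V}, Voisin asked whether a projective irreducible holomorphic symplectic (IHS) variety is always swept out by algebraically coisotropic divisors, that is, by divisors whose characteristic foliation has algebraic leaves. Uniruled divisors are algebraically coisotropic, but they are rigid. In dimension at least $4$, smooth ample divisors are never algebraically coisotropic \cite{HV,AC}. Our aim is to treat this question for varieties of Kummer type. Write $q$ for the Beauville--Bogomolov form and $\dv(h)$ for the positive generator of $q(h,H^2(X,\Z))$. The main result is the following (Theorem \ref{thm:main} is slightly sharper).

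\begin{thm}\label{thm:intro}
Let $X$ be a projective IHS variety of Kummer type of dimension $2n\ge4$, and let $h$ be a primitive ample class such that
\[
\dv(h)=1\qquad\text{or}\qquad q(h)>\tfrac{n-3}{2}\,\dv(h)^2 .
\]
Then every point of $X$ lies on an algebraically coisotropic divisor, and $X$ is swept out by a one-parameter family of such divisors.
\end{thm}

The divisibility divides $2n+2$, and a variety of Picard rank at least two has primitive ample classes of arbitrarily large square. Together with Remark \ref{rmk:exceptions}, this gives:

\begin{cor}
A projective IHS variety of Kummer type is swept out by algebraically coisotropic divisors if its dimension is at most $6$, or if its Picard rank is at least $2$. In each dimension, the same holds for all members of all but finitely many components of the moduli space of polarized varieties of Kummer type.
\end{cor}

We do not settle the remaining components, which are listed in Remark \ref{rmk:exceptions}, and the method does not apply to the other deformation types.

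A positive answer was known for varieties with a surface decomposition. These include generalized Kummer varieties themselves and most of the classical explicit families of Picard rank one \cite{V}. For the related problem of Lagrangian covering families see \cite{GLZ}. Sixfolds of Kummer type are linked to $K3$ surfaces by a construction of Floccari \cite{F}, which is special to that dimension. To our knowledge, the question was open for every locally complete family of Kummer type of dimension at least $8$. By \cite{V}, the conclusion of Theorem \ref{thm:intro} implies that, on a generically finite cover of $X$, the symplectic form is the sum of two holomorphic forms of ranks $2$ and $2n-2$.

The theorem rests on the following result. Although $X$ has no vector fields, it has continuous families of multivalued symplectic automorphisms.

\begin{thm}\label{thm:corr-intro}
Let $(X,h)$ be a general member of a component of the moduli space satisfying the hypothesis of Theorem \ref{thm:intro}. Then there is a non-constant one-parameter family of subvarieties of $X\times X$ which are generically finite over both factors, dominate them, and are Lagrangian for $\pr_1^*\sigma_X-\pr_2^*\sigma_X$.
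\end{thm}

Suppose that $X$ is an Albanese fibre of a moduli space of stable objects on an abelian surface $A$. For $g\in A\times\hat A$, we relate two objects $F$ and $F'$ if there are extensions
\[
W\to E\to F,\qquad gW\to E\to F'
\]
with the same middle term. In Section \ref{sec:special} we describe such pairs explicitly on one special surface. In Section \ref{sec:NL} we deform them along infinitely many Noether--Lefschetz divisors and bound their degree uniformly. In Section \ref{sec:density} we pass to the general variety, using the density principle which Mongardi and Pacienza \cite[Section 4]{MP2} established for families of rational curves. In Section \ref{sec:divisors} we apply the correspondences to the ample uniruled divisors of \cite{MP3}.

Correspondences defined by extensions are classical for $K3$ surfaces, see for instance \cite{Ma1}. The argument for their stability in Lemma \ref{lem:stab} is of the kind used in \cite{LLPZ} for Kuznetsov components. A modular description of varieties of Kummer type through noncommutative abelian surfaces has been announced by Bayer, Perry, Pertusi and Zhao (see \cite{Pt}); we do not use it.

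\section{Preliminaries}

We work over $\C$, and we often omit pull-backs from the notation for forms and divisor classes.

\subsection{Coisotropic divisors}\label{ss:coiso}
A holomorphic $2$-form $\omega$ on a smooth projective variety \emph{vanishes} on a subvariety $R$ if it vanishes on its smooth locus. It then vanishes on every variety mapping to $R$. In an algebraic family this condition is constructible, as one sees by resolving singularities over a stratification of the base. It also passes to all components of a limit cycle. Indeed, for a K\"ahler class $\kappa$, the number $\int_R\omega\wedge\bar\omega\wedge\kappa^{\dim R-2}$ is cohomological and non-negative, and it is zero exactly when $\omega$ vanishes on $R$.

\begin{defn}
Let $(X,\sigma)$ be a projective IHS variety of dimension $2n$. A prime divisor $D$ is \emph{algebraically coisotropic} if $\sigma|_D$ is the pull-back of a holomorphic $2$-form by a rational fibration onto a smooth variety of dimension $2n-2$. An irreducible subvariety of $X\times X$ is \emph{Lagrangian} if it has dimension $2n$ and $\sigma_1-\sigma_2$ vanishes on it, where $\sigma_i=\pr_i^*\sigma$. It is a \emph{symplectic correspondence} if moreover it dominates one factor, and hence both.
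\end{defn}

\begin{lem}\label{lem:coiso}
For a prime divisor $D\subset X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is algebraically coisotropic.
\item[(ii)] $D=\pr_1(R)$ for a Lagrangian subvariety $R\subset X\times X$.
\item[(iii)] There are a smooth projective variety $Y$, a holomorphic $2$-form $\omega$ on $Y$ and an irreducible $R\subset X\times Y$ such that $\pr_1(R)=D$, the form $\sigma-\omega$ vanishes on $R$, and the fibres of $R\to\pr_2(R)$ have positive dimension.
\end{enumerate}
\end{lem}

\begin{proof}
For (i)$\Rightarrow$(ii), take the closure of a dominant component of the fibre square of the fibration. For (ii)$\Rightarrow$(iii), take $Y=X$. At a general point of $R$, let $u$ span the kernel of $\sigma|_{TD}$. Then $(u,0)$ is orthogonal to $TR$, so it lies in $TR$. Finally assume (iii). A vector $(u,0)$ tangent to $R$ at a general point satisfies $\sigma(u,TD)=0$. Hence the general leaf of the kernel foliation on $D$ is an algebraic curve. The leaves are therefore the fibres of a rational fibration, and the closed form $\sigma|_D$ descends to its base.
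\end{proof}

\subsection{Moduli spaces on abelian surfaces}\label{ss:moduli}
Let $A$ be an abelian surface with holomorphic $2$-form $\sigma_A$. The Mukai vector of a complex is its Chern character, and the Mukai pairing is $\langle(r,l,s),(r',l',s')\rangle=ll'-rs'-r's$. Let $\Lambda$ be the algebraic Mukai lattice. We use the following facts. For (A)--(C) see \cite[Section 15]{Br}, \cite{HMS,MYY,Y1} and the account in \cite[Section 1]{Y2}.

\smallskip
(A) Up to the action of $\widetilde{\mathrm{GL}}{}^+_2(\R)$, Bridgeland's stability conditions correspond to positive definite planes $\Pi\subset\Lambda_\R$, compatibly with derived equivalences. The central charge is the orthogonal projection $u\mapsto u_\Pi$ to $\Pi\cong\C$. The class $u$ of a stable object satisfies $u^2\ge0$. If there is no strictly $\Pi$-semistable object of class $u$, then the moduli space $M_u$ of semistable objects of class $u$ does not change near $\Pi$. At large volume one recovers Gieseker stability.

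\smallskip
(B) Let $u$ be primitive with $u^2>0$, and suppose that there is no strictly semistable object of class $u$. Then $M_u$ is smooth and projective of dimension $u^2+2$. For a family $\mathcal E$ parametrized by $Y$, the Mukai homomorphism $\theta_u\colon u^\perp_\C\to H^2(M_u,\C)$ pulls back to $\xi\mapsto[\pr_{Y*}(\ch(\mathcal E)\,\xi^\vee)]_{H^2}$. The form $\sigma_u=\theta_u(\sigma_A)$ is symplectic. The class $\theta_u(\xi)$ is ample if $\xi$ spans $\Pi\cap u^\perp$ and has the right sign.

\smallskip
(C) The group $J=A\times\hat A$ acts on $M_u$ by translation and tensor product. The invariant $\alb(E)=(\det E,\det\hat E)$, where $\hat E$ is the Fourier--Mukai transform, is additive on exact triangles. If $u^2=2n+2\ge6$, it is the Albanese map of $M_u$. A fibre $K$ is then IHS of Kummer type and of dimension $2n$, and $\theta_u$ induces a Hodge isometry $u^\perp\cong H^2(K,\Z)$. The group $J$ acts on the Albanese variety through an isogeny, and the action map $\varepsilon\colon K\times J\to M_u$ is finite \'etale.

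\smallskip
(D) Consider a family of abelian surfaces over a smooth base, with polarization $H$. Let $\Pi$ be spanned by the real and imaginary parts of $e^{(b+is)H}$, with $b,s$ rational, and let $u$ lie in the span of $1$, $H$ and the point class. Then stability is open in families, and the relative moduli space of semistable objects of class $u$ is proper over the base \cite[Theorems 1.3 and 1.4]{BLMNPS}. Its stable locus is smooth over the base \cite[Theorem 1.4]{Pe}.

\subsection{Polarized deformation types}\label{ss:types}
Let $X$ be of Kummer type and of dimension $2n$, and put $\nu=2n+2$. There is a primitive embedding $H^2(X,\Z)\subset U^{\oplus4}$, canonical up to isometries of $U^{\oplus 4}$ and invariant under deformation, which equals $\theta_u^{-1}$ in the situation of (C) \cite{W}. Its orthogonal complement is generated by a vector $v$ with $v^2=\nu$. For a primitive ample class $h$, let $N$ be the saturation of $\Z v+\Z h$. Two polarized varieties of the same dimension are deformation equivalent if and only if the pairs $(N,h)$ are isometric \cite[Theorem 1.1]{MP1}, \cite{O}.

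The lattice $N$ is positive definite. We complete $v$ to a basis $v,w$ with
\begin{equation}\label{eq:N}
\langle v,w\rangle=j,\qquad w^2=2m,\qquad 0\le j\le n+1,\qquad j^2<2m\nu,
\end{equation}
and we say that $(X,h)$ has \emph{type} $(j,m)$. Then $h=\pm\gamma(w-jv/\nu)$ with $\gamma=\nu/\gcd(j,\nu)$. Since $N$ is primitive in a unimodular lattice, some vector of $v^\perp$ has product $1$ with $w$. Hence
\begin{equation}\label{eq:div}
\dv(h)=\gamma,\qquad q(h)/\gamma^2=2m-j^2/\nu .
\end{equation}

From now on we fix $n\ge2$ and a type $(j,m)$ with
\begin{equation}\label{eq:hyp}
j\le 2m+1 .
\end{equation}

\begin{rmk}\label{rmk:exceptions}
The excluded types are those with $2m+2\le j\le n+1$ and $j^2<2m\nu$. There are finitely many for each $n$. There is none for $n\le3$, and one for $n=4$, with $q(h)=10$ and $\dv(h)=5$. By \eqref{eq:div}, an excluded type has $\gamma>1$ and $q(h)/\gamma^2\le j-2-j^2/\nu\le(n-3)/2$. So the hypothesis of Theorem \ref{thm:intro} implies \eqref{eq:hyp}.
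\end{rmk}

\section{Pairs of extensions on a special abelian surface}\label{sec:special}

Choose $d\ll0$ with $d\equiv m-1\pmod{2m}$. The even lattice with basis $H,H'$ and
\[
H^2=\nu,\qquad H\cdot H'=1-j,\qquad H'^2=2d
\]
has signature $(1,1)$ and embeds primitively in $U^{\oplus3}$. It is therefore the N\'eron--Severi lattice of an abelian surface $A$, on which we may take $H$ ample.

Every curve of class $H$ is integral, because a decomposition of $H$ into two effective classes would bound the absolute value of the discriminant by $(n+1)^2$. Hence every line bundle of class $H$ is base point free \cite[Section 10.1]{BL}. It defines a finite morphism $A\to\PP^n$, and its smooth members have genus $n+2$. Put
\[
v=(0,H,-j),\qquad w=(1,0,-m),\qquad c=v+w .
\]
The vectors $v,w$ satisfy \eqref{eq:N} and span a primitive sublattice $N$. The Gieseker moduli spaces $M_v$, $M_w$, $M_c$ consist of stable sheaves.

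Let $P^\circ$ be the space of non-split extensions $W\to E\to F$, up to scalars, with $W\in M_w$, $E\in M_c$ and $F\in M_v$. Define
\begin{equation}\label{eq:L}
\cL_0=\{(W\to E\to F,\ W'\to E'\to F',\ g)\in P^\circ\times P^\circ\times J\ :\ E'\cong E,\ W'\cong gW\}.
\end{equation}
We have two maps
\[
\begin{aligned}
\psi&\colon\cL_0\to M_v\times J,& z&\mapsto(F',g),\\
\rho&\colon\cL_0\times J\to M_v\times M_v,& (z,g')&\mapsto(g'F,F').
\end{aligned}
\]
This section is devoted to the following statement.

\begin{prop}\label{prop:special}
There is a point $z_0\in\cL_0$ which is isolated in its fibre under $\psi$, and such that the fibre of $\rho$ has local dimension at most $3$ at $(z_0,0)$.
\end{prop}

\subsection{The construction}
Let $k=\max(1,\lfloor j/2\rfloor)$. Then $k\le n$, and $k\le m$ by \eqref{eq:hyp}. Write $m$ as a sum of $k-1$ parts equal to $1$ and one part equal to $m-k+1$. For $\ell\ge1$ let $d_\ell$ be the number of parts equal to $\ell$, and put $d_0=n+1+j-k$. Then $0\le d_\ell\le\nu$ and
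\begin{equation}\label{eq:d}
\sum_\ell d_\ell=n+1+j,\qquad \sum_\ell \ell d_\ell=m,\qquad \sum_\ell\min(d_\ell,\nu-d_\ell)\ge n .
\end{equation}
Indeed, the last sum is $n+1$ if $j=0$, and $n+1-j+2k$ otherwise.

Take general curves $C,C'$ of class $H$, a general $\tau\in A$, and a line bundle $L$ of class $H$. The sets
\[
I_\ell=C'\cap(C-\ell\tau),\qquad 0\le\ell\le m,
\]
are disjoint, and each consists of $\nu$ transversal intersection points. Choose subsets $S_\ell\subset I_\ell$ with $d_\ell$ elements. We call $(C,C',\tau,L,(S_\ell))$ a \emph{configuration}. Configurations form a manifold $\mathcal C$ of dimension $2(n+2)+4=2n+8$, on which $J$ acts.

To a configuration we attach the finite sets
\[
\begin{aligned}
Y&=\{p+i\tau: p\in S_\ell,\ 0\le i\le\ell\},& S&=\{p+\ell\tau:p\in S_\ell\}\subset C,\\
Z&=\{p+i\tau: p\in S_\ell,\ 0\le i<\ell\},& S'&=\textstyle\bigcup_\ell S_\ell\subset C',
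\end{aligned}
\]
where $\ell$ runs from $0$ to $m$. We have $Z\cap C=\emptyset$ because the $I_\ell$ are disjoint. We have $(Z+\tau)\cap C'=\emptyset$ because the curves $C-\ell\tau$ avoid the finite sets $C'\cap(C'-i\tau)$ for $1\le i\le m$. It follows that the points listed in $Y$ are distinct, and that $Y=Z\sqcup S=(Z+\tau)\sqcup S'$. The equations of $C$ and $C'$ thus give exact sequences
\[
\begin{aligned}
&0\to\mathcal I_Z\otimes L(-C)\to\mathcal I_Y\otimes L\to L|_C(-S)\to0,\\
&0\to\mathcal I_{Z+\tau}\otimes L(-C')\to\mathcal I_Y\otimes L\to L|_{C'}(-S')\to0 .
\end{aligned}
\]
By \eqref{eq:d} the terms have classes $w,c,v$. Taking $g=(\tau,\cO(C-C'))$, we get a holomorphic map $\mathcal C\to\cL_0$.

This map is a local homeomorphism. At a nearby point of $\cL_0$, the sheaves $W$ and $E$ are twisted ideal sheaves of nearby sets $Z$ and $Y$. The map $W\to E$ is the equation of a nearby curve $C$, so $Y\subset Z\cup C$. The $m$ points of $Y$ close to $Z$ are not on $C$, so they form $Z$; the others are not in $Z$, so they lie on $C$. The same holds for $Z+\tau$ and $C'$. Hence $Y$ is again a union of progressions of step $\tau$ from $C'$ to $C$, of the same lengths. We recover a nearby configuration, which depends continuously on the point.

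\subsection{Two lemmas}
Let $V$ be the quotient of $H^0(A,\cO(C))$ by the equation of $C$, and define $V'$ likewise from $C'$. Both spaces have dimension $n$. A point $p\in I_\ell$ gives linear forms, defined up to scalars,
\[
\lambda_p(s)=s(p+\ell\tau)\ \text{ on }V,\qquad \lambda'_p(s')=s'(p)\ \text{ on }V'.
\]

\begin{lem}\label{lem:genpos}
For general $(C,C',\tau)$ the following hold.
\begin{enumerate}
\item[(i)] For any $n$ points of one set $I_\ell$, the forms $\lambda_p$ are independent, and so are the forms $\lambda'_p$.
\item[(ii)] For any $n-1$ points of $I_1$ and one point of $I_\ell$ with $\ell\ge2$, the forms $\lambda'_p$ are independent.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), by symmetry it suffices to treat $\ell=0$ and the forms $\lambda'_p$. The finite group of translations preserving $\cO(C')$ acts faithfully on $|C'|$, so no non-zero translation preserves the general curve $C'$. We claim that the morphism $\varphi\colon A\to\PP^n$ given by $|C|$ is birational on a general translate of $C'$. Otherwise, for general $x\in A$ and $y\in C'$, the curve $C'+x-y$ would contain a second point $x'$ of the finite set $\varphi^{-1}\varphi(x)$. One such $x'$ would work for all $y$, and $x'-x$ would preserve $C'$.

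We may thus assume that $\varphi$ is birational on $C'$. By the uniform position theorem \cite[Chapter III, \S1]{ACGH}, the variety of pairs consisting of a transversal member of $|C|$ and $n$ distinct ordered points of its intersection with $C'$ is irreducible. It dominates $(C')^n$, since $\dim|C|=n$. As $n$ general points of $C'$ give independent forms on $V'$, this proves (i).

For (ii), keep $C'$ and $C-\tau$ fixed and vary $\tau$. Then $I_1$ is fixed, while every point of $I_\ell$ moves along $C'$. Only finitely many points $p\in C'$ have $\lambda'_p$ in a given hyperplane.
\end{proof}

The next lemma is a classical fact about functions on slices of the discrete cube; see \cite{FM}.

\begin{lem}\label{lem:slice}
Let $f(x_1,\dots,x_\nu)$ be a polynomial of degree at most one in each variable, invariant under translation by multiples of $(1,\dots,1)$. Suppose that $f$ vanishes at all vectors of $\{0,1\}^\nu$ with exactly $e$ entries equal to $1$. Then its homogeneous components $f_r$ are zero for $r\le\min(e,\nu-e)$.
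\end{lem}

\begin{proof}
Identify squarefree monomials with subsets, and their span with the $\mathfrak{sl}_2$-module $(\C^2)^{\otimes\nu}$. The raising operator $\mathsf U$ adds one element to a subset in all possible ways, and the lowering operator is $\sum\partial/\partial x_i$. By invariance, a non-zero $f_r$ is a lowest weight vector, generating an irreducible module of dimension $\nu-2r+1$. The values of $f$ in the statement are the coefficients of $\sum_{r\le e}\mathsf U^{e-r}f_r/(e-r)!$. The summands lie in different isotypic components, so they all vanish. But $\mathsf U^{e-r}f_r\neq0$ if $f_r\ne0$ and $0\le e-r\le\nu-2r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:special}]
The residue map identifies $V'$ with the subspace of $H^0(K_{C'})$ annihilating $H^1(\cO_A)\subset H^1(\cO_{C'})$. If a point $p$ moves on $C'$ with non-zero velocity, the resulting variation of $\cO_{C'}(p)$ pairs with $V'$ as a non-zero multiple of $\lambda'_p$.

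Consider a tangent vector to $\mathcal C$ killed by $d\psi$. It fixes $C'$, $\tau$ and the line bundle $\cO(C)$. So it consists of a variation $s\in V$ of $C$ and a variation of $L$. The motion of a point $p\in I_\ell$ pairs with $s'\in V'$ as
\[
B_p(s,s')=b_p\,\lambda_p(s)\,\lambda'_p(s'),\qquad b_p\ne0 .
\]
Since $F'=L|_{C'}(-S')$ is stationary, $\sum_{p\in S'}B_p(s,\cdot)=0$. If the form $\sum_{p\in S'}B_p$ is non-degenerate, then $s=0$, and the variation of $L$ is zero too. We show that this is the case for some choice of the subsets $S_\ell$.

Introduce a variable $x_p$ for each $p\in\bigcup I_\ell$, and let $f=\det\big(\sum x_pB_p\big)$. Each $B_p$ has rank one, so $f$ has degree at most one in each variable. The divisor $I_\ell$ moves in a linear system on $C'$, so $\sum_{p\in I_\ell}B_p=0$. Hence $f$ is invariant under simultaneous translation of the variables of any one block $I_\ell$.

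By \eqref{eq:d} we can write $n=\sum r_\ell$ with $0\le r_\ell\le\min(d_\ell,\nu-d_\ell)$. Pick $n$ points one at a time, $r_\ell$ of them in $I_\ell$, keeping both the $\lambda_p$ and the $\lambda'_p$ independent. This is possible: after $i<n$ choices, Lemma \ref{lem:genpos}(i) excludes at most $2i<\nu$ points of each $I_\ell$. By the Cauchy--Binet formula, the corresponding monomial occurs in $f$. So the component of $f$ of multidegree $(r_\ell)$ is non-zero. Applying Lemma \ref{lem:slice} to each block in turn, we find subsets $S_\ell$ of cardinalities $d_\ell$ on whose indicator vector $f$ does not vanish. Let $z_0$ be the resulting point. Then $d\psi$ is injective on $\mathcal C$ at $z_0$, which gives the first assertion.

For the second, it suffices to show that $\rho$ has rank at least $2n+9$ at $(z_0,0)$ on the manifold $\mathcal C\times J$, of dimension $2n+12$. The image of $d\rho$ contains the $8$-dimensional tangent space to the $J\times J$-orbit. Modulo this space, the variations of $C$ and $C'$ up to translation give $2n$ further dimensions. Now fix $C,C',L$ and move $\tau$ in a general direction. Then $S_0$ is fixed, and each of the other $k$ points of $S'$ moves with non-zero velocity. Their forms $\lambda'_p$ are independent by Lemma \ref{lem:genpos}. So the variation of $F'$ does not lie in $H^1(\cO_A)$. Since non-zero translations move $C'$, it is not tangent to the $J$-orbit. This gives one more dimension.
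\end{proof}

\section{Deformation along Noether--Lefschetz divisors}\label{sec:NL}

Let $\Lambda$ be the algebraic Mukai lattice of the surface $A$ above; it has signature $(2,2)$. Let $\Lambda_\infty\supset N$ be spanned by $(1,0,0)$, $(0,H,0)$ and $(0,0,1)$. For an integer $a$, let $f_a$ be the Mukai vector of a line bundle $G_a$ of class $aH+H'$, and let $\Lambda_a$ be the saturation of $N+\Z f_a$. In what follows, $a$ runs over the sufficiently large multiples of $2mR$, where $R$ is the odd integer $2\nu(m-d)+1-2j$.

\begin{lem}\label{lem:lattices}
\begin{enumerate}
\item[(i)] The lattices $\Lambda_a$ are pairwise distinct, and $\Lambda_{a,\R}$ tends to $\Lambda_{\infty,\R}$.
\item[(ii)] We have $\langle v,\Lambda_a\rangle=\langle w,\Lambda_a\rangle=\Z$.
\item[(iii)] There is an equivalence $\Phi_a\colon D^b(A)\to D^b(\hat A)$ which carries $\Lambda_a$ to the span of $(1,0,0)$, $(0,H_a,0)$ and $(0,0,1)$, for a primitive ample class $H_a$.
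\end{enumerate}
\end{lem}

\begin{proof}
Modulo $N$ we have $f_a\equiv(0,H',\frac12(aH+H')^2+m+aj)$, which gives (i). Next,
\[
\langle f_a,v\rangle=\nu a+1,\qquad \langle f_a,w\rangle=m-d-(1-j)a-(n+1)a^2 .
\]
These are congruent to $1$ modulo $v^2$ and $w^2$ respectively, which gives (ii). They are also coprime, since $2\nu\langle f_a,w\rangle\equiv R\pmod{\nu a+1}$ and $R$ divides $a$.

Tensoring with $G_a^{-1}$ and applying the Fourier--Mukai transform sends $f_a$ to the point class. By coprimality, the image of $N$ contains a vector of rank one. After twisting by a line bundle, the image of $\Lambda_a$ has the stated form. As it contains a positive plane, $H_a^2>0$, so $H_a$ is ample up to sign.
\end{proof}

Let $\Pi_\infty\subset\Lambda_{\infty,\R}$ be the plane of $e^{-H+isH}$ with $s\gg0$. For the classes $v,w,c$ it gives the Gieseker moduli spaces, and the phases satisfy
\begin{equation}\label{eq:phases}
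\phi_w<\phi_c<\phi_v<\phi_w+1 .
\end{equation}
Choose positive planes $\Pi_a\subset\Lambda_{a,\R}$ tending to $\Pi_\infty$, whose images under $\Phi_a$ are rational as in (D). By (A), they give the same three moduli spaces, and \eqref{eq:phases} still holds.

Let $(A_t)_{t\in T}$ be a polarized family over a smooth irreducible base, \'etale over the moduli stack, with fibre $(\hat A,H_a)$ at a point $0$. It depends on $a$, and we freely replace $T$ by \'etale neighbourhoods of $0$. For very general $t$, the algebraic Mukai lattice of $A_t$ is identified with $\Lambda_a$. By (D), $\Pi_a$-stability gives smooth proper families $\cM_u\to T$ for $u=v,w,c$. The functor $\Phi_a$ identifies their central fibres with the spaces $M_u$ of Section \ref{sec:special}, compatibly with the action of $J$. By Lemma \ref{lem:lattices}(ii), the families $\cM_v$ and $\cM_w$ carry universal objects $\mathcal F$ and $\mathcal W$. They are projective over $T$ by (B).

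Below, \emph{bounded} means bounded independently of $a$ and of the very general point $t\in T$.

\begin{lem}\label{lem:stab}
For $a$ large and $t$ very general, the following hold.
\begin{enumerate}
\item[(i)] For $u=v,w,c$, the class $h_u=\theta_u(\xi_u)$ is ample on $M_{u,t}$, where $\xi_u$ is a generator of $N\cap u^\perp$ with the right sign.
\item[(ii)] If $W\in M_{w,t}$ and $F\in M_{v,t}$, the middle term of any non-split extension $W\to E\to F$ lies in $M_{c,t}$.
\end{enumerate}
\end{lem}

\begin{proof}
Join $\Pi_a$ to $N_\R$ by the geodesic in the space of positive planes of $\Lambda_{a,\R}$. All these paths lie in one compact set $\mathfrak K$ of positive planes of $\Lambda_\R$. Since $\Pi^\perp$ is negative definite, the projection $N_\R\to\Pi$ is always injective, and the set
\[
\Sigma=\{x\in\Lambda:\ x^2\ge0,\ |x_\Pi|\le|v_\Pi|+|w_\Pi|\text{ for some }\Pi\in\mathfrak K\}
\]
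is finite. A vector outside $N$ lies in at most one $\Lambda_a$. Hence $\Sigma\cap\Lambda_a\subset N$ for $a$ large.

Suppose that an object of class $u$ on $A_t$ is strictly semistable at a point $\Pi$ of the path. The class $x$ of a stable factor satisfies $x_\Pi=\lambda u_\Pi$ with $0<\lambda<1$. So $x\in\Sigma\cap\Lambda_a\subset N$, and therefore $x=\lambda u$. This is impossible, as $u$ is primitive. Thus $M_{u,t}$ is also the moduli space for the plane $N_\R$, and (i) follows from (B). The inequalities \eqref{eq:phases} persist along the path, because $v_\Pi$ and $w_\Pi$ remain independent.

For (ii), suppose that $E$ is not stable. Then there is a triangle $E_1\to E\to E_2$ of non-zero objects with phases in $[\phi_w,\phi_v]$, where $E_1$ is stable of phase at least $\phi_c$. The central charge of $E_1$ lies in the parallelogram spanned by those of $v$ and $w$. So the class of $E_1$ lies in $\Sigma\cap\Lambda_a\subset\Z v+\Z w$, and the only possibility is $v$. Since $\Hom(E_1,W)=0$, the map $E_1\to F$ is non-zero. It is then an isomorphism, and the extension splits.
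\end{proof}

By \eqref{eq:phases} and Serre duality, $\Ext^i(F,W)=0$ for $i\ne1,2$. The relative complex $R\Hom(\mathcal F,\mathcal W)$ on $\cM_w\times_T\cM_v$ is therefore represented by a map of vector bundles $\cV_1\to\cV_2$, with $\operatorname{rk}\cV_1-\operatorname{rk}\cV_2=j$. Non-split extensions up to scalars are parametrized by the zero scheme $\cP$ of the induced section of $\cV_2(1)$ on the bundle of lines $\PP(\cV_1)$. Every component of $\cP$ has dimension at least $e+\dim T$, where
\[
e=\dim M_w+\dim M_v+j-1=\tfrac12(\dim M_w+\dim M_v+\dim M_c).
\]

\begin{lem}\label{lem:P}
For $a$ large and $t$ very general, the morphism $\cP_t\to M_{w,t}\times M_{v,t}\times M_{c,t}$ is finite, and $\sigma_w+\sigma_v-\sigma_c$ vanishes on its image. The scheme $\cP_t$ has pure dimension $e$ and bounded degree with respect to $h_w+h_v+h_c$.
\end{lem}

\begin{proof}
The morphism exists by Lemma \ref{lem:stab}(ii). It is given by the universal extension $\mathcal W(1)\to\mathcal E\to\mathcal F$. On a fibre $\PP\Ext^1(F,W)$, the class $h_c$ is $\pm\langle\xi_c,w\rangle$ times the hyperplane class. This is non-zero, so the morphism is finite. The relation between the forms follows from (B) and the additivity of $\ch$. Thus the image is isotropic, and $\dim\cP_t\le e$.

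It follows that $\cP_t$ has the expected dimension, and its degree is
\[
\int_{\PP(\cV_1)_t}c_{\rm top}(\cV_2(1))\cdot(h_w+h_v+\eta)^e .
\]
Here $\eta$ is given by the formula in (B), applied to $\xi_c$ and to the class $[\mathcal W(1)]+[\mathcal F]$. This number is defined for all $t$ and is constant. It depends on the two bundles only through the class $[\cV_2]-[\cV_1]$, and it does not change when $\mathcal W$ and $\mathcal F$ are twisted by line bundles from the base. Since $\Phi_a$ preserves $R\Hom$ and the Mukai pairing, its value at $t=0$ can be computed with universal sheaves on $A$. So it does not depend on $a$.
\end{proof}

Let $K_t$ be an Albanese fibre of $M_{v,t}$. For very general $t$, the restriction $h$ of $h_v$ is a polarization of type $(j,m)$ on $K_t$.

\begin{prop}\label{prop:bounded}
There is a constant $\delta$ such that, for all large $a$ and very general $t$, the variety $(K_t,h)$ has infinitely many symplectic correspondences of degree at most $\delta$.
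\end{prop}

\begin{proof}
\emph{Deformation.} Let $\cP^\circ\subset\cP$ be the open set where the middle term is stable, and let $\mathcal J\to T$ have fibres $J_t=A_t\times\hat A_t$. Define $\cL\subset\cP^\circ\times_T\cP^\circ\times_T\mathcal J$ by the conditions in \eqref{eq:L}. Its central fibre is $\cL_0$, and the maps $\psi$ and $\rho$ extend over $T$. As $\cM_w$ and $\cM_c$ are smooth over $T$, the conditions are locally given by $\dim M_w+\dim M_c$ equations. So every component of $\cL$ has dimension at least
\[
2e+4-\dim M_w-\dim M_c+\dim T=2n+8+\dim T=\dim(\cM_v\times_T\mathcal J).
\]

Take a component through $z_0$. By Proposition \ref{prop:special} and semicontinuity of fibre dimension, $\psi$ is generically finite on it, hence dominant, and the general fibre of $\rho$ has dimension at most $3$. For very general $t$ we obtain a component of $\cL_t$ of dimension $2n+8$ which dominates $M_{v,t}\times J_t$, and for which the image of $\rho$ has dimension at least $2n+9$. By Lemma \ref{lem:stab}(ii), $\cL_t$ is projective.

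\emph{The correspondences.} We now drop $t$ from the notation for $K_t$, $J_t$ and $M_{u,t}$. Let $\tilde\cL\to\cL_t$ be the finite \'etale cover obtained by writing
\[
F=\varepsilon(x,y),\qquad F'=\varepsilon(x',y'),\qquad x,x'\in K,\quad y,y'\in J .
\]
Let $\mathcal Y$ be a component of $\tilde\cL$ over the chosen component. The image of $\rho$ lies in the $J\times J$-orbit of the image of $(x,x')\colon\mathcal Y\to K\times K$. So the latter has dimension at least $2n+1$.

Fix a general $g\in J$ and a component $Y$ of the fibre $\mathcal Y_g$. It dominates $K$ through $x'$. On $Y$ we have
\[
\alb(F)-\alb(F')=\alb(gW)-\alb(W).
\]
By the rigidity lemma, the right hand side depends only on $g$. By (C), the difference $y-y'$ is thus constant on $Y$. The element $g$ preserves $\sigma_w$, so Lemma \ref{lem:P} shows that the pull-backs of $\sigma_v$ by $F$ and by $F'$ agree on $Y$. Since $H^1(K,\C)=0$, we can write $\varepsilon^*\sigma_v=\sigma_K+\sigma_J$, with $\sigma_K$ symplectic and $\sigma_J$ translation invariant. The terms in $\sigma_J$ cancel, and we get $x^*\sigma_K=x'^*\sigma_K$ on $Y$.

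The image $\Gamma$ of $Y$ in $K\times K$ is therefore isotropic and dominates $K$. So it is a symplectic correspondence. As $g$ and $Y$ vary, these correspondences fill a dense subset of a variety of dimension at least $2n+1$. Hence there are infinitely many of them.

\emph{The degree.} Polarize $M_w$, $M_v$, $M_c$ and $K\times J$ by $h_w$, $h_v$, $h_c$ and $\varepsilon^*h_v$. The top self-intersections are bounded, because they and the degree of $\varepsilon$ can be computed at $t=0$. The canonical bundles are trivial, so a fixed multiple of each polarization is very ample \cite{Ko}.

As $g$ is general, $Y$ is an irreducible component of the closed subset of $Q=\cP_t\times\cP_t\times(K\times J)^2$ defined by
\[
E'=E,\qquad W'=gW,\qquad F=\varepsilon(x,y),\qquad F'=\varepsilon(x',y').
\]
By Lemma \ref{lem:P}, $Q$ is equidimensional, of bounded degree, and finite over a product of the four polarized varieties. Each condition is the pull-back of the graph of the identity, of $g$, or of $\varepsilon$. These graphs have bounded degree, so they are cut out set-theoretically by hypersurfaces of bounded degree. By B\'ezout's inequality, $Y$ has bounded degree. Finally, $\varepsilon^*h_v$ is the sum of $h$ and an ample class of $J$, so $\Gamma$ has bounded degree too.
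\end{proof}

\section{Symplectic correspondences via density}\label{sec:density}

The polarized varieties of type $(j,m)$ are the fibres of a smooth projective family $\mathcal X\to B$, where $B$ is an irreducible open subset of a Hilbert scheme. By Remark \ref{rmk:exceptions}, the following statement contains Theorem \ref{thm:corr-intro}.

\begin{thm}\label{thm:corr}
For general $b\in B$, the variety $X_b$ has a non-constant one-parameter family of symplectic correspondences.
\end{thm}

\begin{proof}
By Section \ref{ss:coiso}, the symplectic correspondences of degree at most $\delta$ form a constructible subset of a relative Chow variety of finite type over $B$. Hence the set $B_\delta\subset B$ over which there are infinitely many of them is constructible. Over a point of $B_\delta$ they contain a one-parameter family. It remains to show that $B_\delta$ is dense.

Mark the varieties $K_t$, for $t$ close to $0$, by $\theta_v$ and parallel transport from $K_0$. Their periods lie in the component $\Omega$ of the period domain of $N^\perp$ which contains $\omega_0=[\sigma_A]$. The period map from $B$ to the quotient of $\Omega$ by the polarized monodromy group is algebraic, and its fibres are isomorphism classes \cite[Theorem 1.10]{Ma2}. So $B_\delta$ is a union of fibres. If it were not dense, its periods would lie in a proper closed analytic subset of $\Omega$.

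By Proposition \ref{prop:bounded}, this subset would contain the germ at $\omega_0$ of the hypersurface $\Omega\cap\Lambda_a^\perp$, for all large $a$. These germs are pairwise distinct by Lemma \ref{lem:lattices}(i). This is a contradiction, since an analytic germ has finitely many components.
\end{proof}

\section{Existence of mobile coisotropic divisors}\label{sec:divisors}

We use the following result of Mongardi and Pacienza \cite[Theorem 1.5]{MP3}: on a polarized variety of Kummer type, some multiple of the polarization is represented by an effective divisor whose components are all uniruled.

\begin{prop}\label{prop:move}
Let $X$ be a projective IHS variety of dimension $2n$ with an effective ample divisor $D$ whose components are uniruled. If $X$ has a non-constant one-parameter family of symplectic correspondences, then its general point lies on an algebraically coisotropic divisor.
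\end{prop}

\begin{proof}
Complete the family to an irreducible variety $\mathcal G\subset X\times X\times S$ over a smooth projective curve $S$. The form $\sigma_1-\sigma_2$ vanishes on all its fibres. The image of $\mathcal G$ in $X\times X$ has dimension $2n+1$. So the general fibre of $\pr_2\colon\mathcal G\to X$ is a curve on which $\pr_1$ is not constant, and it meets $\pr_1^{-1}(D)$. Hence some component $\mathcal E$ of the divisor $\pr_1^{-1}(D)\subset\mathcal G$ is generically finite and surjective over $X$ through $\pr_2$.

On $\mathcal E$ we have $\sigma_2^n\ne0$ and $\sigma_1^n=0$. So $\mathcal E$ is not contained in a fibre over $S$. For general $s$, each component $\mathcal E'$ of $\mathcal E_s$ therefore maps onto a divisor $D'=\pr_2(\mathcal E')$, and these divisors cover a dense open subset of $X$.

Choose a component of $D$ containing $\pr_1(\mathcal E')$, and a resolution $\tilde D$ of it on which the maximal rationally connected fibration is a morphism $\tilde D\to Y$, with $Y$ smooth. Then $\dim Y\le2n-2$, and $\sigma|_{\tilde D}$ is the pull-back of a holomorphic form $\omega$ on $Y$. Take an irreducible subvariety of $\tilde D\times X$ mapping onto $\mathcal E'$, and let $R$ be its image in $X\times Y$. Then $R$ maps onto $D'$, the form $\sigma-\omega$ vanishes on $R$, and $\dim R>\dim Y$. By Lemma \ref{lem:coiso}, $D'$ is algebraically coisotropic.
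\end{proof}

By Remark \ref{rmk:exceptions}, the next result implies Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $(X,h)$ be a polarized variety of Kummer type, of dimension $2n\ge4$ and of type $(j,m)$ with $j\le2m+1$. Then every point of $X$ lies on an algebraically coisotropic divisor, and $X$ is swept out by a one-parameter family of such divisors.
\end{thm}

\begin{proof}
Consider the triples $(b,x,R)$, where $R\subset X_b\times X_b$ is Lagrangian and $\pr_1(R)$ is a divisor containing $x$. They form countably many constructible families. By Theorem \ref{thm:corr}, Proposition \ref{prop:move} and Lemma \ref{lem:coiso}, one of these families dominates $\mathcal X$.

Let $x_0$ be any point of $X=X_{b_0}$. Choose a smooth pointed curve $(S,0)\to(\mathcal X,x_0)$ such that $S\setminus\{0\}$ lifts to that family. Taking closures gives an irreducible variety $\mathcal R\subset\mathcal X_S\times_S\mathcal X_S$ of relative dimension $2n$. Its first projection $\mathcal D$ has relative dimension $2n-1$ and contains $x_0$. Both are flat over $S$. Let $D_0$ be a component of $\mathcal D_0$ through $x_0$. It is a divisor, and it is the image of a component $R_0$ of $\mathcal R_0$. By Section \ref{ss:coiso}, $R_0$ is Lagrangian. So $D_0$ is algebraically coisotropic by Lemma \ref{lem:coiso}.

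Finally, the Lagrangians in $X\times X$ whose first projection is a divisor form countably many constructible families, and their projections cover $X$. In one of these families the divisor is not constant. A general curve in it gives the required one-parameter family.
\end{proof}

\begin{rmk}
Hypothesis \eqref{eq:hyp} is used only to find integers $d_\ell$ satisfying \eqref{eq:d}. When $j\ge2m+2$, the first two conditions in \eqref{eq:d} force $\sum\min(d_\ell,\nu-d_\ell)\le n+1-j+2m<n$. The remaining components thus require a different construction.
\end{rmk}

\end{document}
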